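\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Dislocations with vanishing or sign-changing velocities]{Nonlocal Hamilton-Jacobi equations of dislocation dynamics with vanishing or sign-changing velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlocal eikonal equation of dislocation dynamics on an arbitrary time interval. For nonnegative Lipschitz velocities, we prove existence and uniqueness without semiconvexity, without a lower gradient bound and without a positive lower bound on the velocity. The initial front only has to satisfy an Osgood-type packing condition near the points where it is initially at rest; every rectifiable loop in the plane does so. With no sign condition at all, we prove existence and uniqueness for a generic external force. Examples with smooth, time-independent kernels show that neither the packing condition nor the word ``generic'' can be omitted. These results extend theorems of Barles and Ley and of Barles, Cardaliaguet, Ley and Monteillet.
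\end{abstract}

\maketitle

\section{Introduction}

A dislocation line moves under the action of its own elastic field and of an external force. In the model of \cite{rlf,ahlm}, this leads to the equation
\begin{equation}\label{nl}
u_t=c[\car_{\{u(\cdot,t)\ge0\}}]\,|Du|\quad\hbox{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
where
$$c[\rho](x,t)=(c_0(\cdot,t)*\rho(\cdot,t))(x)+c_1(x,t)$$
and the convolution acts on the space variable. We write
$$K_t=\{u(\cdot,t)\ge0\},\qquad \Omega_t=\{u(\cdot,t)>0\},\qquad \Gamma_t=\{u(\cdot,t)=0\}.$$
In (\ref{nl}), $u_0$ is always continuous and $K_0$ is compact.

Two features put (\ref{nl}) outside the usual level-set theory. The kernel $c_0$ takes negative values, so there is no inclusion principle. Moreover, if the velocity changes sign, the front $\Gamma_t$ may fatten \cite{bss}, and $K_t$ does not depend continuously on the velocity.

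Short time existence and uniqueness are due to Alvarez, Hoch, Le Bouar and Monneau \cite{ahlm}; see also Barles, Ley and Mitake \cite{blm}. For large times, they were proved by Alvarez, Cardaliaguet and Monneau \cite{acm} and by Barles and Ley \cite[Theorem 4.2]{bl}. The latter theorem assumes that $c_0,c_1,u_0$ are Lipschitz continuous and semiconvex in $x$, that
\begin{equation}\label{sign}
c_1(x,t)\ge|c_0(\cdot,t)|_{L^1},
\end{equation}
and that $u_0$ satisfies, for some $\eta_0>0$, the lower gradient bound
\begin{equation}\label{lgb}
|u_0(x)|+|p|\ge\eta_0\qquad\hbox{for all }x\in\R^N,\ p\in D^+u_0(x).
\end{equation}
Barles, Cardaliaguet, Ley and Monneau \cite{bclm08} then introduced weak solutions, which exist without any sign condition. They obtained further uniqueness results for expanding fronts and for nonnegative kernels, and showed that fattening can produce several weak solutions. Barles, Cardaliaguet, Ley and Monteillet \cite[Theorem 3.1]{bclm09} removed the semiconvexity assumptions, keeping (\ref{lgb}), when (\ref{sign}) holds with a positive margin. As far as we know, two cases of large time uniqueness remained open for general kernels: velocities which may vanish and are merely Lipschitz continuous, and velocities which change sign. We treat both.

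For nonnegative Lipschitz velocities, Theorem \ref{main1} gives existence for every compact set $K_0$. It gives uniqueness under a packing condition on $\partial K_0$, which is needed only near the zeros of the initial velocity. This condition holds for Lipschitz domains, for sets with an interior ball or cone property and, in the plane, for sets bounded by finitely many rectifiable curves. The theorem contains \cite[Theorem 4.2]{bl}, \cite[Theorem 1.3]{bclm08} and \cite[Theorem 3.1]{bclm09}.

Theorem \ref{main2} has no sign condition. Given the kernel and a mildly regular initial front, there is a dense $G_\delta$ set of external forces $c_1$ for which (\ref{nl}) has exactly one weak solution on $[0,T]$. This solution does not fatten and is stable under perturbations of $c_1$.

One would like to have existence and uniqueness for all data. Theorem \ref{counter} shows that this is false, even for smooth time-independent kernels. Without (\ref{sign}), smooth data may have two solutions, \emph{neither of which fattens}, or no viscosity solution at all. Under (\ref{sign}) and (\ref{lgb}) uniqueness may still fail, so the margin in \cite{bclm09} cannot simply be set to zero.

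The proofs rest on two estimates for the local equation. For a Lipschitz velocity of any sign, the boundary of $K_t$ is porous away from the initial front. For a nonnegative velocity, a multiscale packing content of this boundary is propagated in time. The second estimate replaces the curvature bounds of \cite{acm,bl}.

Section \ref{sec:prelim} collects comparison results for the local equation, and Section \ref{sec:est} contains the two estimates. They are applied to nonnegative velocities in Section \ref{sec:pos} and to general velocities in Section \ref{sec:gen}. The counterexamples are in Section \ref{sec:ex}. The Appendix discusses the packing condition and its optimality.

\section{Preliminaries on the classical HJ equation: paths and comparison results}\label{sec:prelim}

We denote by $|E|$ the Lebesgue measure of $E\subset\R^N$ and set, for $r\ge0$,
$$[E]_r=E+\Bb(0,r),\qquad [E]_{-r}=\{x:\Bb(x,r)\subset E\}.$$
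Given $M,L>0$, let $\V=\V(M,L)$ be the set of functions $c(x,t)$ which are measurable in $t$, $L$-Lipschitz continuous in $x$ and bounded by $M$. We consider
\begin{equation}\label{loc}
u_t=c(x,t)|Du|\quad\hbox{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0.
\end{equation}
Solutions are $L^1$-viscosity solutions \cite{ishii,lp}, which are the usual viscosity solutions when $c$ is continuous. Note that $-u$ solves the equation with velocity $-c$.

For $c\ge0$, a \emph{$c$-path} is a solution of $\dot\xi=c(\xi,\tau)a(\tau)$ with a measurable control $|a|\le1$. If $c(y,\cdot)\equiv0$, every $c$-path which meets $y$ is constant.

\begin{Theorem}\label{basic}
For $c\in\V$ and $u_0$ continuous, (\ref{loc}) has a unique continuous solution $u$. Let $\tilde u$ be a solution with velocity $\tilde c\in\V$, and let $s<t$.
\begin{enumerate}
\item[(i)] Set $B=\Bb(x,M(t-s))$. If $c\le\tilde c$ on $B\times[s,t]$ and $u\le\tilde u$ on $B\times\{s\}$, then $u(x,t)\le\tilde u(x,t)$.
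\item[(ii)] We have $u(x,t)\le\max u(\xi(s),s)$, the maximum being over the $c^+$-paths with $\xi(t)=x$, with equality if $c\ge0$. Likewise $u(x,t)\ge\min u(\xi(s),s)$ over the $c^-$-paths, with equality if $c\le0$.
\item[(iii)] If $c\le\tilde c$ and $K_s$ is compact, each of the inclusions $K_s\subset\tilde K_s$ and $K_s\subset\tilde\Omega_s$ persists at time $t$.
\item[(iv)] If $c^n\in\V$ and $\int_0^tc^n(x,\tau)d\tau\to\int_0^tc(x,\tau)d\tau$ for all $(x,t)$, then the corresponding solutions of (\ref{loc}) converge locally uniformly to $u$.
\end{enumerate}
\end{Theorem}

These facts are known. See \cite{ishii,lp} and \cite[Appendix A]{bclm08} for the $L^1$ theory, \cite{bcd} for comparison in cones and the control formula, and \cite{bss} for the invariance property behind (iii). The inequalities in (ii) come from $-c^-\le c\le c^+$. Part (iv) follows from the stability theorem of Barles \cite{barles}.

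By (ii), we have $K_t\subset[K_0]_{Mt}$ and
\begin{equation}\label{speed}
K_t\triangle K_s\subset[\partial K_s]_{M(t-s)},\qquad
\Omega_t\triangle\Omega_s\subset[\partial\Omega_s]_{M(t-s)}.
\end{equation}
If $c\ge0$, let $R_t(E)$ be the set of points reached at time $t$ by the $c$-paths starting in $E$ at time $0$. It is nondecreasing in $t$, and compact if $E$ is. We have $K_t=R_t(K_0)$ and $\Omega_t=R_t(\Omega_0)$. Using the same control for two nonnegative velocities $c^1,c^2\in\V$, we get from Gronwall's lemma
\begin{equation}\label{haus}
R^1_t(E)\subset[R^2_t(E)]_{\delta(t)},\qquad
\delta(t):=e^{LT}\int_0^t|(c^1-c^2)(\cdot,s)|_\infty\,ds.
\end{equation}

The next lemma uses sup-convolution over balls of variable radius, a classical device in free boundary problems (see \cite{cs}). It is important here that the radius need not be monotone.

\begin{Lemma}\label{supconv}
Let $u$ solve (\ref{loc}) with $c\in\V$, let $r:[s,t]\to[0,\infty)$ be Lipschitz continuous, and set $w(x,\tau)=\max_{\Bb(x,r(\tau))}u(\cdot,\tau)$. Let $v$ be the solution with velocity $c+r'+Lr$ such that $v(\cdot,s)=w(\cdot,s)$. Then $w\le v$ in $\R^N\times[s,t]$.
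\end{Lemma}

\begin{proof}[Proof of Lemma \ref{supconv}]
By mollification in time and Theorem \ref{basic} (i), (iv), we may assume that $c$ is continuous and that $r$ is positive and $C^1$. Let $\phi$ be smooth and let $w-\phi$ have a local maximum at $(x,\tau)$. Write $w(x,\tau)=u(y,\tau)$ with $y=x+r(\tau)e$ and $|e|\le1$. Since $w(\cdot,\tau)\ge w(x,\tau)$ on $\Bb(y,r(\tau))$, the point $x$ is a local minimum of $\phi(\cdot,\tau)$ on this ball. Hence $\langle D\phi,e\rangle=|D\phi|$ at $(x,\tau)$.

The function $u(y',\tau')-\phi(y'-r(\tau')e,\tau')$ has a local maximum at $(y,\tau)$. Therefore
$$\phi_t-r'|D\phi|\le c(y,\tau)|D\phi|\le(c(x,\tau)+Lr)|D\phi|\quad\hbox{at }(x,\tau).$$
So $w$ is a subsolution of the equation for $v$, and comparison applies.
\end{proof}

\begin{Corollary}\label{comp}
Let $u$ solve (\ref{loc}) with $c\in\V$, and let $s<t$.
\begin{enumerate}
\item[(i)] Let $r\ge0$ be Lipschitz continuous on $[s,t]$. If $r'+Lr\le-c(y,\cdot)$ a.e., then $\max_{\Bb(y,r(\tau))}u(\cdot,\tau)$ is nonincreasing in $\tau$. If $r'+Lr\le c(y,\cdot)$ a.e., then $\min_{\Bb(y,r(\tau))}u(\cdot,\tau)$ is nondecreasing.
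\item[(ii)] Let $b\in\V$ and let $u^\sigma$ be the solution with velocity $b+\sigma$ which equals $u$ at time $s$. Assume that $e^{L(t-s)}\le2$ and $|(c-b)(\cdot,\tau)|_\infty\le g(\tau)$, where $g$ is bounded and $\int_s^\tau g\le\eps(\tau-s)$ for all $\tau\in[s,t]$. Then $u^{-2\eps}\le u\le u^{2\eps}$ in $\R^N\times[s,t]$.
\end{enumerate}
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{comp}]
In the first case of (i), the velocity of $v$ is nonpositive at $y$. Theorem \ref{basic} (ii) gives $w(y,t)\le v(y,t)\le w(y,s)$, and the same holds on subintervals.

For (ii), solve $r'+Lr=2\eps-g$ with $r(s)=0$. Then
$$e^{L(\tau-s)}r(\tau)\ge2\eps(\tau-s)-2\int_s^\tau g\ge0.$$
Since $c+2\eps-g\le b+2\eps$, we obtain $u\le w\le v\le u^{2\eps}$. The remaining assertions follow by considering $-u$.
\end{proof}

\section{Estimates on the measure of small neighborhoods of the front}\label{sec:est}

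In this section $u$ solves (\ref{loc}), $c\in\V$ and $K_0$ is compact. We first make no assumption on the sign of $c$. A closed ball is called \emph{pure at time $t$} if it is contained in $\Omega_t$ or disjoint from $\Omega_t$.

\begin{Lemma}\label{pore}
Let $0\le t-s\le1/(20L)$. If $\Bb(z,6\rho)$ is pure at time $s$, then it contains a ball of radius $\rho$ which is pure at time $t$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{pore}]
Set $G(\tau)=\int_\tau^tc(z,\cdot)$ and $\kappa=20L\rho$, so that $\kappa(t-s)\le\rho$. Let $s_0\ge s$ be the smallest time such that $|G|\le2\rho$ on $[s_0,t]$. On this interval, the radii
$$r_\pm(\tau)=2\rho\pm G(\tau)+\kappa(t-\tau)$$
lie in $[0,5\rho]$ and satisfy $r_\pm'+Lr_\pm\le\mp c(z,\cdot)$. By Corollary \ref{comp} (i), for $\tau\in[s_0,t]$,
\begin{equation}\label{osc}
\min_{\Bb(z,5\rho)}u(\cdot,\tau)\le u(\cdot,t)\le\max_{\Bb(z,5\rho)}u(\cdot,\tau)\quad\hbox{on }\Bb(z,\rho).
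\end{equation}
If $s_0=s$, then $\Bb(z,\rho)$ is pure at time $t$. Otherwise $|G(s_0)|=2\rho$.

Suppose that $G(s_0)=2\rho$. Let $s_1$ be a maximum point on $[s_0,t]$ of $H(\tau)=G(\tau)-\kappa(t-\tau)$, and set $r=H(s_1)-H$ on $[s_1,t]$. Then
$$0\le r\le5\rho,\qquad r(s_1)=0,\qquad r(t)\ge H(s_0)\ge\rho.$$
Let $y$ maximize $u(\cdot,s_1)$ on $\Bb(z,5\rho)$. We have $r'+Lr\le c(z,\cdot)-15L\rho\le c(y,\cdot)$. Corollary \ref{comp} (i) and (\ref{osc}) give
$$\min_{\Bb(y,\rho)}u(\cdot,t)\ge u(y,s_1)\ge\max_{\Bb(z,\rho)}u(\cdot,t).$$
Hence one of these two balls is pure at time $t$. If $G(s_0)=-2\rho$, the same argument for $-u$ gives $y\in\Bb(z,5\rho)$ with $\max_{\Bb(y,\rho)}u(\cdot,t)\le\min_{\Bb(z,\rho)}u(\cdot,t)$, and again one of the balls is pure.
\end{proof}

\begin{Proposition}\label{porous}
Let $F_t=\partial\Omega_t$ for all $t$, or $F_t=\partial K_t$ for all $t$. There are $\alpha=\alpha(N,LT)>0$ and $C=C(N,M,L,T,K_0)$ such that
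$$\big|[F_t]_r\setminus[F_0]_{\sqrt{Nr}}\big|\le Cr^\alpha\qquad\hbox{for }0<r\le1,\ 0\le t\le T.$$
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{porous}]
Iterate Lemma \ref{pore}, for $u$ in the first case and for $-u$ in the second. With $\theta=6^{-\lceil20LT\rceil}$, every closed ball of radius $R$ which misses $F_0$ contains an open ball of radius $\theta R$ which misses $F_t$.

We conclude by the usual counting argument for porous sets. Fix an integer $m>2(\sqrt N+1)/\theta$. Let $Q$ be a closed cube of side $\ell$ which misses $F_0$, and cut it into $m^N$ equal cubes. One of them is at distance more than $\ell/m$ from $F_t$. Discard it and repeat with the others. After $k$ steps we find
$$|Q\cap[F_t]_{\ell m^{-k}}|\le(1-m^{-N})^k|Q|.$$
Take a grid of side $\ell=\sqrt r$, and $k$ such that $m^{-k-1}<\sqrt r\le m^{-k}$. The cubes which meet $F_0$ lie in $[F_0]_{\sqrt{Nr}}$. Every other cube satisfies $|Q\cap[F_t]_r|\le Cr^\alpha|Q|$. We sum over the cubes which meet $[K_0]_{MT+1}$.
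\end{proof}

Together with (\ref{speed}), this gives the following statement, which holds even if the front fattens.

\begin{Corollary}\label{cont}
If $|\partial K_0|=0$, then $|\partial K_t|=0$ for all $t$, and $t\mapsto\car_{K_t}$ is continuous in $L^1(\R^N)$ with a modulus independent of $c\in\V$. The same holds with $\Omega$ in place of $K$.
\end{Corollary}

For nonnegative velocities we need a sharper bound. For a compact set $F$ and $0<r\le1$, define
$$\Pi_F(r)=\sup\Big\{\sum_ir_i^{N-1}:\ \hbox{the balls }B(x_i,r_i)\hbox{ are disjoint},\ x_i\in F,\ r\le r_i\le1\Big\}.$$
This function is finite and nonincreasing, and $\Pi_F\ge1$ if $F\ne\emptyset$. A maximal family of disjoint balls of radius $r$ shows that
\begin{equation}\label{tube}
|[F]_r|\le C_N\,r\,\Pi_F(r).
\end{equation}

Interior cones were used in \cite{bclm09} to bound perimeters when the velocity has a positive lower bound. The next two lemmas are in the same spirit. In our setting, however, the size of the cone varies along the front and may be zero.

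\begin{Lemma}\label{star}
Let $E$ be closed and $0<\rho\le R$. Consider finitely many disjoint balls $B(x_i,r_i)$ with $x_i\in\partial E$ and $r_i\le R$. Assume that $E$ contains, for each $i$, the convex hull of $x_i$ and of a ball $\Bb(y_i,\rho)$, and that all the $x_i,y_i$ lie in one ball of radius $R$. Then $\sum r_i^{N-1}\le C(N,R/\rho)R^{N-1}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{star}]
By scaling, $R=1$. After splitting the indices into $C(N,\rho)$ groups and translating, we may assume that $|y_i|\le\rho/2$ and $|x_i|\le2$. Let $g_i$ be the gauge of the convex hull of $x_i$ and $\Bb(0,\rho/2)$, and let $g=\min_ig_i$. Then $g$ is $(2/\rho)$-Lipschitz continuous and $g(x)\ge|x|/2$. The open set $\{g<1\}$ is contained in $E$, so $g(x_i)=1$.

Thus $x_i=f(e_i)$ for unit vectors $e_i$, where $f(e)=e/g(e)$ is Lipschitz continuous on $S^{N-1}$ with constant $\Lambda=2+8/\rho$. The caps $S^{N-1}\cap B(e_i,r_i/\Lambda)$ are therefore disjoint, and we add up their areas.
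\end{proof}

\begin{Lemma}\label{cone}
Let $c\ge0$, $0<t-s\le1/(20L)$ and $\lambda(y)=\int_s^tc(y,\tau)d\tau$. Suppose that a $c$-path goes from $y$ at time $s$ to $x$ at time $t$. Then $|x-y|\le2\lambda(y)$, and every point of the convex hull of $x$ and $\Bb(y,\lambda(y)/2)$ is reached at time $t$ by a $c$-path starting from $y$ at time $s$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{cone}]
Take $y=0$ and write $\lambda=\lambda(0)$. By Gronwall's lemma, all the paths starting from $0$ stay in $\Bb(0,2\lambda)$. We may assume $\lambda>0$. Let $\xi$ be the given path, with control $a$, and fix $\theta\in(0,1]$. For $|e|\le1$, let $\xi_e$ be the path from $0$ with control $(1-\theta)a+\theta e$, and set
$$d_e(\tau)=\xi_e(\tau)-(1-\theta)\xi(\tau)-\theta e\int_s^\tau c(0,\cdot).$$
Since $|\xi_e-\xi|\le|d_e|+3\theta\lambda$, we have
$$|\dot d_e|\le(1-\theta)L|\xi_e-\xi|+\theta L|\xi_e|\le L|d_e|+5L\theta\lambda.$$
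Hence $|d_e(t)|\le5(e^{1/20}-1)\theta\lambda\le\theta\lambda/2$. For $|z|\le1/2$, the continuous map $e\mapsto z-d_e(t)/(\theta\lambda)$ sends $\Bb(0,1)$ into itself. At a fixed point, given by Brouwer's theorem, $\xi_e(t)=(1-\theta)x+\theta\lambda z$.
\end{proof}

\begin{Proposition}\label{pack}
Let $c\ge0$, let $E\neq\emptyset$ be compact, and set $R_t=R_t(E)$ and $h_0=\min\{1/(20L),1/M\}$. There is $C=C(N,M,L,T)\ge1$ such that, for $0<r\le1$,
\begin{enumerate}
\item[(i)] $|[\partial R_t]_r|\le Cr\,\Pi_{\partial E}(r/C)$ for all $t\in[0,T]$;
\item[(ii)] if $c\ge\underline c>0$ on $E\times[0,t_0]$, where $0<t_0\le h_0$, then $|[\partial R_t]_r|\le Cr\,\Pi_{\partial E}(\underline c\,t_0)$ for all $t\in[t_0,T]$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{pack}]
Let $0<t-s\le h_0$. The function $\lambda$ of Lemma \ref{cone} is bounded by $1$ and is $(1/20)$-Lipschitz continuous. We claim that
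\begin{equation}\label{step}
\Pi_{\partial R_t}(r)\le C_N\,\Pi_{\partial R_s}(\bar r),\qquad\bar r:=\max\{r/4,\ \min_{\partial R_s}\lambda\}.
\end{equation}
Both assertions follow by iterating (\ref{step}) and using (\ref{tube}).

Take disjoint balls $B(x_i,r_i)$ with $x_i\in\partial R_t$ and $r\le r_i\le1$. Each $x_i$ is reached by a path starting at time $s$ from a point $y_i\in\partial R_s$. Indeed, $x_i$ is not interior to $R_s$, so a path from $R_s$ to $x_i$ meets $\partial R_s$, and its initial part can be replaced by a constant path. Put $\lambda_i=\lambda(y_i)$.

If $\lambda_i\le r_i/4$, then $B(y_i,r_i/2)\subset B(x_i,r_i)$ and $r_i/2\ge\bar r$. These indices contribute at most $2^{N-1}\Pi_{\partial R_s}(\bar r)$ to $\sum r_i^{N-1}$.

For the other indices, $\lambda_i\ge\bar r$. Examine the balls $B(y_i,\lambda_i)$ in order of decreasing radius, and keep each one that is disjoint from those already kept. Let $J$ index the balls kept. Every index $i$ under consideration can be attached to some $j\in J$ with $\lambda_i\le\lambda_j$ and $|y_i-y_j|<2\lambda_j$. The Lipschitz bound on $\lambda$ then gives $\lambda_i\ge\lambda_j/2$. By Lemma \ref{cone}, the indices attached to $j$ satisfy the assumptions of Lemma \ref{star} for the set $R_t$, with $\rho=\lambda_j/4$ and $R=4\lambda_j$. They contribute at most $C_N\lambda_j^{N-1}$. Since $\sum_{j\in J}\lambda_j^{N-1}\le\Pi_{\partial R_s}(\bar r)$, this proves (\ref{step}).
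\end{proof}

\section{Application to dislocation dynamics with nonnegative velocity}\label{sec:pos}

We return to (\ref{nl}). Let $X=C([0,T],L^1(\R^N))$. Our regularity assumption is

\medskip\noindent{\bf (A1)} $c_0\in X$ is bounded, $c_1$ is bounded and continuous and, for some $p\in[1,\infty]$,
$$\sup_t\big(|Dc_0(\cdot,t)|_{L^p}+|Dc_1(\cdot,t)|_\infty\big)<\infty.$$

The case $p=\infty$ is the one in \cite{bl,bclm09}, and $p=1$ is the one in \cite{bclm08}.

Following \cite{bclm08}, a continuous function $u$ is a \emph{weak solution} of (\ref{nl}) if it solves (\ref{loc}) with $c=c[\chi]$, for some measurable $\chi$ such that $\car_{\Omega_t}\le\chi(\cdot,t)\le\car_{K_t}$ a.e. It is a \emph{viscosity solution} if one can take $\chi(\cdot,t)=\car_{K_t}$. A weak solution is \emph{classical} if $|\Gamma_t|=0$ for a.e.\ $t$; it is then a viscosity solution.

The velocity of a weak solution is bounded by $M=\sup_t|c_0(\cdot,t)|_{L^1}+|c_1|_\infty$. Hence $K_t\subset D:=[K_0]_{MT}$. By H\"older's inequality, there is $L$ such that $c[\rho]\in\V(M,L)$ whenever $0\le\rho\le\car_D$.

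We add two assumptions.

\medskip\noindent{\bf (A2)} $c_1(x,t)\ge|c_0^-(\cdot,t)|_{L^1}$ for all $(x,t)$.

\medskip\noindent{\bf (A3)} $\partial K_0=F\cup F'$, where $F,F'$ are compact and possibly empty, $c[\car_{K_0}](\cdot,0)>0$ on $F'$, and
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{r\,\Pi_F(r)}=+\infty.
\end{equation}

Assumption {\bf (A2)} is weaker than (\ref{sign}). It says that $c[\rho]\ge0$ whenever $0\le\rho\le1$. Assumption {\bf (A3)} holds for every compact $K_0$ if the initial velocity is positive on $\partial K_0$. It holds for every velocity if $\Pi_{\partial K_0}(r)=O(\log(e/r))$. For the initial data of \cite{bl}, $\Pi_{\partial K_0}$ is bounded (see the Appendix).

\begin{Theorem}\label{main1}
Assume {\bf (A1)} and {\bf (A2)}. Let $u_0$ be continuous, with $K_0$ compact.
\begin{enumerate}
\item[(i)] Equation (\ref{nl}) has a viscosity solution in $\R^N\times[0,T]$ whose velocity is continuous.
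\item[(ii)] If {\bf (A3)} holds, the viscosity solution is unique.
\item[(iii)] If $K_0=\overline{\Omega_0}$ and $|\Gamma_0|=0$, every weak solution is classical. Under {\bf (A3)}, the weak solution is then unique.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{1. Existence.} Let $\mathcal C=\{\rho\in X:0\le\rho\le\car_D\}$. For $\rho\in\mathcal C$, solve (\ref{loc}) with the continuous velocity $c[\rho]\ge0$ and set $\Psi(\rho)(\cdot,t)=\car_{K_t}$. Since $K_0\subset K_t$, Proposition \ref{porous} gives, for $r\le1$,
$$|[K_t]_r\setminus K_t|\le\mu(r):=|[K_0]_{\sqrt{Nr}}\setminus K_0|+Cr^\alpha,$$
and $\mu(r)\to0$ as $r\to0$. For small $|t-s|$ and $|z|$, it follows that
$$|K_t\triangle K_s|\le\mu(M|t-s|),\qquad|K_t\triangle(K_t+z)|\le2\mu(|z|).$$
By the theorems of Riesz-Kolmogorov and Ascoli, $\Psi(\mathcal C)$ is a relatively compact subset of $\mathcal C$. By (\ref{haus}), $|K_t^1\triangle K_t^2|\le2\mu(\delta(T))$ for two nearby elements of $\mathcal C$, so $\Psi$ is continuous. Schauder's theorem gives a fixed point, which proves (i).

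\smallskip
\emph{2. An integral inequality.} Consider two viscosity solutions, with velocities $c^1,c^2$, and let $\delta$ be as in (\ref{haus}). We must show that $\delta\equiv0$. A path which leaves $K_0$ meets $\partial K_0$, so $K^i_t=K_0\cup R^i_t(F)\cup R^i_t(F')$. Set
$$m_E(s,r)=\sum_{i=1,2}\big|[R^i_s(E)]_r\setminus R^i_s(E)\big|,\qquad A=e^{LT}|c_0|_\infty.$$
Then (\ref{haus}) yields
\begin{equation}\label{ineq}
\delta(t)\le A\int_0^t|K_s^1\triangle K_s^2|\,ds\le A\int_0^t\big(m_F(s,\delta(s))+m_{F'}(s,\delta(s))\big)ds.
\end{equation}
The function $\omega(r)=r+\sup_sm_F(s,r)$ is nondecreasing. By Proposition \ref{pack} (i) and (\ref{osgood}), $\int_0^1dr/\omega(r)=\infty$. If $F'=\emptyset$, Osgood's lemma ends the proof of (ii).

\smallskip
\emph{3. The contribution of $F'$.} We use an estimate integrated in time, an idea taken from \cite{bclm09}. We have $|K^i_t\setminus K_0|\le|[K_0]_{Mt}\setminus K_0|\to0$ as $t\to0$. So there is $\underline c>0$ such that, for all small $t_1>0$,
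$$c^1,c^2\ge\underline c\quad\hbox{on }[F']_{2Mt_1}\times[0,2t_1].$$
Fix such a $t_1\le h_0$ with $4A|[F']_{2Mt_1}\setminus F'|\le\underline c$. For $s\le t_1$ and $r\le\underline c\,t_1$, straight paths show that $[R^i_s(F')]_r\subset R^i_{s+r/\underline c}(F')$. The functions $V_i(s)=|R^i_s(F')|$ are nondecreasing, so
\begin{align*}
A\int_0^{t_1}m_{F'}(s,r)\,ds&\le A\sum_i\int_0^{t_1}\big(V_i(s+r/\underline c)-V_i(s)\big)ds\\
&\le\frac{Ar}{\underline c}\sum_i\big(V_i(2t_1)-V_i(0)\big)\le\frac r2.
\end{align*}
Choose $t_0\in(0,t_1]$ with $\delta(t_0)\le\underline c\,t_1$. For $t\le t_0$, take $r=\delta(t)$ and recall that $\delta$ is nondecreasing. Then (\ref{ineq}) gives $\delta(t)\le2A\int_0^t\omega(\delta(s))ds$, so $\delta=0$ on $[0,t_0]$.

For $s\ge t_0$ and $r\le1$, Proposition \ref{pack} (ii) gives $m_{F'}(s,r)\le C'r\le C'\omega(r)$. Osgood's lemma and (\ref{ineq}) now give $\delta=0$ on $[0,T]$.

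\smallskip
\emph{4. Weak solutions.} Under the assumptions of (iii), $\Omega_t=R_t(\Omega_0)$ is dense in $K_t=R_t(K_0)$, because a path with a given control depends continuously on its starting point. Thus $\Gamma_t=\partial\Omega_t$, which is a null set by Corollary \ref{cont}.
\end{proof}

\begin{Remark}
Suppose instead that $c_1\le-|c_0^+(\cdot,t)|_{L^1}$, that $\Gamma_0=\partial K_0$ is a null set, and that {\bf (A3)} holds with a negative velocity on $F'$. The same proof, applied to the expanding sets $\{u(\cdot,t)\le0\}$, gives a unique weak solution, which is classical.
\end{Remark}

\section{Application to dislocation dynamics without sign condition}\label{sec:gen}

We call a continuous function $v$ \emph{regular} if each of its zeros is a limit of points where $v>0$ and of points where $v<0$. We assume

\medskip\noindent{\bf (A4)} $u_0$ is regular and $\displaystyle\int_0^1|[\Gamma_0]_r|\,\frac{dr}r<\infty$.

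\medskip
The integral is finite as soon as $\Gamma_0$ has upper Minkowski dimension less than $N$.

Let $\E'$ be the space of functions $f(x,t)$, measurable in $t$, with $\|f\|:=|f|_\infty+|D_xf|_\infty<\infty$. Let $\E$ be the Banach space of its continuous elements. The next result is an analogue for (\ref{nl}) of Orlicz's theorem on generic uniqueness for ordinary differential equations \cite{orlicz}.

\begin{Theorem}\label{main2}
Let $c_0$ be as in {\bf (A1)} with $p>1$, and let $u_0$ satisfy {\bf (A4)}. Let $\mathcal G$ be the set of $c_1\in\E$ for which (\ref{nl}) has exactly one weak solution in $\R^N\times[0,T]$ and this solution is classical. Then $\mathcal G$ is a dense $G_\delta$ subset of $\E$.

For $c_1\in\mathcal G$, the solution $u$ has a continuous velocity. If $c_1^n\to c_1$ in $\E$, any weak solutions associated with the $c_1^n$ converge to $u$ locally uniformly.
\end{Theorem}

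The proof uses three lemmas. The first is the compactness argument of \cite[proof of Theorem 1.2]{bclm08}.

\begin{Lemma}\label{closed}
Let $(c_1^n)$ be bounded in $\E'$, with $\int_0^T|(c_1^n-c_1)(\cdot,t)|_\infty dt\to0$, and let $u^n$ be weak solutions for $c_1^n$. Then a subsequence converges locally uniformly to a weak solution for $c_1$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{closed}]
The associated functions $\chi^n$ are supported in a fixed compact set, and a subsequence converges weakly-$*$ to some $\chi$. By Theorem \ref{basic} (iv), $u^n$ converges to the solution $u$ with velocity $c_0*\chi+c_1$. Then $\chi^n\to1$ a.e.\ on $\{u>0\}$ and $\chi^n\to0$ a.e.\ on $\{u<0\}$, so $u$ is a weak solution.
\end{proof}

\begin{Lemma}\label{strict}
Let $b\in\V$ be continuous, and let $v$ be regular with $\{v\ge0\}$ compact. Let $u^\sigma$ be the solution on $[s,s']$ with velocity $b+\sigma$ and $u^\sigma(\cdot,s)=v$. Then
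$$K^\sigma_t\subset\Omega^{\sigma'}_t\qquad\hbox{for }\sigma<\sigma',\ s<t\le s'.$$
For all but countably many $\sigma$, the set $\{u^\sigma=0\}$ is null in $\R^N\times[s,s']$ and $u^\sigma(\cdot,s')$ is regular.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{strict}]
By Theorem \ref{basic} (iii), it suffices to prove the inclusion when $h=t-s$ is small. Enlarge $M$ so that it bounds both velocities. By uniform continuity on compact sets, for small $h$ and every $x\in K_t^\sigma$, there are constants $a<a'$ of the same sign such that
$$b+\sigma\le a<a'\le b+\sigma'\quad\hbox{on }\Bb(x,Mh)\times[s,t].$$
If they are positive, Theorem \ref{basic} (i), (ii) gives $\max_{\Bb(x,ah)}v\ge0$ and $u^{\sigma'}(x,t)\ge\max_{\Bb(x,a'h)}v$. If they are negative, it gives $\min_{\Bb(x,|a|h)}v\ge0$ and $u^{\sigma'}(x,t)\ge\min_{\Bb(x,|a'|h)}v$. In both cases $u^{\sigma'}(x,t)>0$, since $v$ is regular.

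The sets $\{u^\sigma=0,\ t>s\}$ are therefore disjoint, so only countably many have positive measure. Moreover, for a given closed ball $B$, each of the equations $\max_Bu^\sigma(\cdot,s')=0$ and $\min_Bu^\sigma(\cdot,s')=0$ holds for at most one $\sigma$. If $u^\sigma(\cdot,s')$ is not regular, one of them holds for a ball with rational center and radius.
\end{proof}

The third lemma is the main step. We freeze the nonlocal term on short time intervals, and add on each interval a small constant for which the front is stable.

\begin{Lemma}\label{dense}
Under the assumptions of Theorem \ref{main2}, let $c_1\in\E$ and $0<\eta<1$. There is $\bar c_1\in\E'$, continuous except at finitely many times, such that $\|\bar c_1-c_1\|\le2\eta$ and (\ref{nl}) with force $\bar c_1$ has exactly one weak solution, which is classical.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{dense}]
\emph{1. Constants.} Set $M_0=1+|c_0|_\infty$, $M=2\sup_t|c_0(\cdot,t)|_{L^1}+|c_1|_\infty+2$ and $D=[K_0]_{MT}$. Choose $L$ such that $c_0*f+c_1+\sigma\in\V(M,L)$ whenever $|f|\le2\,\car_D$ and $|\sigma|\le2$. All the velocities below have this form. By Proposition \ref{porous}, every solution of (\ref{loc}) with such a velocity satisfies
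$$|[\partial K_t]_r|\le\omega(r):=|[\Gamma_0]_{\sqrt{Nr}}|+Cr^\alpha\qquad(0<r\le1).$$
By {\bf (A4)}, $\int_0^1\omega(r)dr/r<\infty$. Choose $h=T/n$ so small that $Mh\le1$, $e^{Lh}\le2$ and
\begin{gather}
40M_0\int_0^{Mh}\omega(r)\frac{dr}r\le\eta,\label{h1}\\
M_0\,\omega(Mh)+\sup_t|Dc_0(\cdot,t)|_{L^p}\,\omega(Mh)^{1-1/p}\le\eta/3.\label{h2}
\end{gather}
Put $t_j=jh$.

\smallskip
\emph{2. Construction.} We build $\bar u$ by induction, starting from $u_0$. Suppose that $\bar u$ solves (\ref{loc}) on $[0,t_j]$ with a velocity in $\V(M,L)$, and that $\bar u(\cdot,t_j)$ is regular. Then $\bar\Gamma_{t_j}=\partial\bar K_{t_j}$, so $|[\bar\Gamma_{t_j}]_r|\le\omega(r)$. On $[t_j,t_{j+1}]$, let $b=c_0*\car_{\bar K_{t_j}}+c_1$, and let $u^\sigma$ be the solution with velocity $b+\sigma$ starting from $\bar u(\cdot,t_j)$. The function
$$\Phi(\sigma)=\int_{t_j}^{t_{j+1}}|K^\sigma_t\setminus K_t^{-2\eta}|\,\frac{dt}{t-t_j},\qquad|\sigma|\le2\eta,$$
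is nondecreasing. By (\ref{speed}) and (\ref{h1}), $0\le\Phi\le\eta/(40M_0)$. Consider the property
\begin{equation}\label{good}
\Phi(\sigma+\eps)-\Phi(\sigma-\eps)\le\frac\eps{4M_0}\qquad\hbox{for all }\eps\in(0,\eta].
\end{equation}
By Vitali's covering lemma, the set of $\sigma\in(-\eta,\eta)$ for which it fails has outer measure at most $40M_0\Phi(2\eta)\le\eta$. So we can choose $\sigma_j\in(-\eta,\eta)$ which satisfies (\ref{good}) and avoids the countable set of Lemma \ref{strict}. We set $\bar u=u^{\sigma_j}$ on $[t_j,t_{j+1}]$, and the induction continues.

Now define
$$\bar c_1=c_1+\sigma_j+c_0*(\car_{\bar K_{t_j}}-\car_{\bar K_t})\qquad\hbox{for }t_j\le t<t_{j+1}.$$
Then $\bar u$ is a classical solution of (\ref{nl}) with force $\bar c_1$. By Corollary \ref{cont}, $\bar c_1$ is continuous except at the times $t_j$. Since $|\bar K_t\triangle\bar K_{t_j}|\le\omega(Mh)$, (\ref{h2}) gives $\|\bar c_1-c_1\|\le2\eta$.

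\smallskip
\emph{3. Uniqueness.} Let $u$ be a weak solution for $\bar c_1$, associated with $\chi$. Suppose that $u=\bar u$ up to time $t_j$. On $[t_j,t_{j+1}]$, the velocity of $u$ is $b+\sigma_j+c_0*(\chi-\car_{\bar K_t})$. It differs from $b+\sigma_j$ by at most
$$g(t):=M_0|\chi(\cdot,t)-\car_{\bar K_t}|_{L^1}.$$
By (\ref{speed}), $\chi(\cdot,t)=\car_{\bar K_t}$ outside $[\bar\Gamma_{t_j}]_{Mh}$. Hence, by (\ref{h2}),
$$\eps:=\sup_{t_j<t\le t_{j+1}}\frac1{t-t_j}\int_{t_j}^tg\ \le\ \frac\eta3.$$
Corollary \ref{comp} (ii) gives $u^{\sigma_j-2\eps}\le u\le u^{\sigma_j+2\eps}$. If $\eps>0$, Lemma \ref{strict} then shows that
$$K_t^{\sigma_j-3\eps}\subset\Omega_t\subset K_t\subset K_t^{\sigma_j+3\eps}\qquad(t_j<t\le t_{j+1}).$$
The set $\bar K_t$ lies between the same two sets. Therefore, by (\ref{good}),
$$\eps\le\int_{t_j}^{t_{j+1}}\frac{g(t)}{t-t_j}\,dt\le M_0\big(\Phi(\sigma_j+3\eps)-\Phi(\sigma_j-3\eps)\big)\le\frac34\eps,$$
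which is absurd. So $\eps=0$, and $u=\bar u$ up to time $t_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemmas \ref{dense} and \ref{closed} give a weak solution for every $c_1\in\E$. For a force $c_1\in\E'$ which has weak solutions, set
$$\Delta(c_1)=\sup\big|\{(x,t):u(x,t)\ge0\ge\tilde u(x,t)\}\big|,$$
the supremum being over all pairs of weak solutions $u,\tilde u$. If $\Delta(c_1)=0$, then all weak solutions are classical and have the same $\chi$, so they coincide. The converse is clear. Thus $\mathcal G=\{c_1\in\E:\Delta(c_1)=0\}$.

By Lemma \ref{closed} and Fatou's lemma, $\limsup\Delta(c_1^n)\le\Delta(c_1)$ under the convergence of Lemma \ref{closed}. In particular, $U_k=\{c_1\in\E:\Delta(c_1)<1/k\}$ is open.

Given $c_1\in\E$ and $\eta$, take $\bar c_1$ from Lemma \ref{dense}. Let $\psi_n:[0,T]\to[0,1]$ be continuous, vanish near the times $t_j$, and tend to $1$ a.e. Then $c_1^n=c_1+\psi_n(\bar c_1-c_1)$ belongs to $\E$, $\|c_1^n-c_1\|\le2\eta$, and $\limsup\Delta(c_1^n)\le\Delta(\bar c_1)=0$. So each $U_k$ is dense, and Baire's theorem applies to $\mathcal G=\bigcap_kU_k$. The last two assertions follow from Corollary \ref{cont} and Lemma \ref{closed}.
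\end{proof}

\begin{Remark}
By Theorem \ref{basic} (iii), the velocities of the viscosity solutions of (\ref{nl}) depend on $u_0$ only through $K_0$. For the initial data of \cite{bl}, $K_0$ is the closure of its interior and $|[\partial K_0]_r|=O(r)$, so the signed distance to $\partial K_0$ satisfies {\bf (A4)}. Hence the conclusion of \cite[Theorem 4.2]{bl} holds for generic $c_1$ without (\ref{sign}), and without semiconvexity of $c_0$ and $c_1$.
\end{Remark}

\section{Counterexamples to existence and uniqueness}\label{sec:ex}

We say that $u_0$ is a \emph{smooth initial datum} if it is $C^\infty$, equals a negative constant outside a ball, and $Du_0\ne0$ on $\Gamma_0$. Such a function is semiconvex and satisfies (\ref{lgb}).

\begin{Theorem}\label{counter}
Let $N\ge2$ and $T=2$. Each of the following situations occurs for some time-independent kernel $c_0\in C_c^\infty(\R^N)$ and some $c_1\in C^\infty$ which is bounded together with all its derivatives.
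\begin{enumerate}
\item[(i)] The kernel is even, $u_0$ is a smooth initial datum, and (\ref{nl}) has two classical solutions.
\item[(ii)] $c_1\equiv|c_0|_{L^1}$, $u_0$ is Lipschitz continuous and satisfies (\ref{lgb}), and (\ref{nl}) has two classical solutions.
\item[(iii)] $u_0$ is a smooth initial datum and (\ref{nl}) has no viscosity solution.
\end{enumerate}
\end{Theorem}

In (i) and (ii), the front has infinitely many small pieces, and the fate of each piece is decided by the next smaller one. We first build the kernel which couples them. For $k\ge1$, set
$$x_k=(-1)^k\big(\sqrt{1-16^{-k}},\,4^{-k},0,\dots,0\big),\qquad r_k=\frac{4^{-k}}{100},\qquad a_k=\frac{2^{-k^2}r_k}{1000}.$$
Terms with index $0$ are understood to be zero. Let $B_k=B(x_k,r_k)$ and $B_k'=B(x_k,r_k/32)$. The balls $B_k$ have disjoint closures and accumulate at $\pm e_1$, where $e_1=(1,0,\dots,0)$. Let $\Sigma=\{\pm e_1\}\cup\bigcup_k\partial B_k$.

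Fix an even function $\zeta\in C_c^\infty(B(0,1/2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Bb(0,1/4)$. Put $\zeta_k=\zeta(\cdot/r_{k+1})$ and
$$g(x)=\sum_ka_k\zeta_k(x-x_k+x_{k+1}),\qquad\check g(x)=g(-x).$$
The decay of $a_k$ ensures that $g\in C_c^\infty(B(0,3))$.

\begin{Lemma}\label{kernel}
Let $A\subset\bigcup_jB_j'$ be measurable. Then $g*\car_A$ and $\check g*\car_A$ vanish on $\Sigma$, and
$$g*\car_A=a_k|A\cap B'_{k+1}|,\qquad\check g*\car_A=a_{k-1}|A\cap B'_{k-1}|\qquad\hbox{on }B_k'.$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{kernel}]
Suppose that $x\in\overline{B_i}$, $y\in\overline{B_j}$ and $\zeta_k(x-y-x_k+x_{k+1})\ne0$. The first coordinates show that $i\equiv k$ and $j\equiv k+1$ modulo $2$. The second coordinates show that $S=4^{k-i}+4^{k-j}$ satisfies $|S-5/4|\le(S+1)/100$. Hence $(i,j)=(k,k+1)$.

For these indices, the value of $\zeta_k$ is $1$ if $x\in B'_k$ and $y\in B'_{k+1}$. It is $0$ if $x\in\partial B_k$ and $y\in B'_{k+1}$, or if $x\in B'_k$ and $y\in\partial B_{k+1}$. The lemma follows, by continuity at the points $\pm e_1$.
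\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (i)]
\emph{1. The force.} Fix $\gamma\in C_c^\infty((0,1))$ with $0\le\gamma\le1$ and $\int\gamma=1/2$. Set
$$t_k=1+2^{-2k-1},\qquad\beta_k(t)=4^{k+1}a_k\,\gamma\big(2^{2k+1}(t-t_k)\big),\qquad b_k(t)=\int_0^t\beta_k.$$
Thus $b_k=0$ up to time $t_k$, and $b_k=a_k$ from time $1+4^{-k}$ on. The function
$$b(x,t)=-\gamma(t)+\sum_k\beta_k(t)\zeta_k(x-x_k)$$
is smooth.

\smallskip
\emph{2. A shell which breaks into pieces.} Let $\eps_k=4^{-k-1}a_k|B(0,a_{k+1})|$ and $D_k=S^{N-1}\cap B(x_k,\eps_k/2)$. Choose $f\in C^\infty(S^{N-1})$ with $0<f<\eps_k/2$ on $D_k$ and $f<0$ outside the closure of $\bigcup_kD_k$. We take $f$ so small in $C^2$ that $|f|<1/4$ and
$$E=\{\varrho e:|e|=1,\ 0\le\varrho\le1+f(e)\}$$
is convex. The set $A_0=[E]_{1/2}\setminus B(0,1/2)$ is a smooth shell in $B(0,2)$. Under the velocity $-\gamma(t)$, it evolves without fattening into $[E]_{1/2-s}\setminus B(0,1/2+s)$, where $s=\int_0^t\gamma$. At time $1$ this set is
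$$E\setminus B(0,1)=\{\pm e_1\}\cup\bigcup_kP_k.$$
Here $P_k\subset B(x_k,\eps_k)$ is nonempty and is the closure of its interior, and the level-set function is positive on this interior.

\smallskip
\emph{3. Four copies.} Let $Y_1,\dots,Y_4$ be $0$, $20e_1$, $60e_1$, $140e_1$. The differences $Y_i-Y_j$, $i\ne j$, are distinct. Set $m_{ij}=(-1)^{i+j}$ if exactly one of $i,j$ is at most $2$, and $m_{ij}=0$ otherwise. With $G=g+\check g$, define
$$c_0(x)=\sum_{i,j}m_{ij}G(x-Y_i+Y_j),\qquad c_1(x,t)=-\gamma(t)+\sum_{i,k}\beta_k(t)\zeta_k(x-Y_i-x_k).$$
The kernel is even. Let $u_0$ be a smooth initial datum with $K_0=\bigcup_i(Y_i+A_0)$.

We look for $K_t$ as the union of the sets $Y_i+A_t^+$ for even $i$ and $Y_i+A_t^-$ for odd $i$, where $A^\pm_t\subset B(0,2)$. The velocity at $Y_i+x$, for $|x|\le10$, is then
\begin{equation}\label{pm}
b\pm G*(\car_{A_t^+}-\car_{A_t^-}),
\end{equation}
with the sign $(-1)^i$. All velocities are bounded by $2$. By Theorem \ref{basic} (i), it is enough to find two pairs $(A^+_t,A^-_t)$ such that $A_t^\pm$ is the evolution of $A_0$ with velocity (\ref{pm}) and does not fatten. For $t\le1$, we take $A^+_t=A^-_t$ as in Step 2. A first pair is given for $t\ge1$ by
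$$A_t^+=A_t^-=\{\pm e_1\}\cup\bigcup_k[P_k]_{b_k(t)}.$$

\emph{4. A second pair.} Let $\mathcal S$ be the set of sequences $(\rho_k)$ of Lipschitz functions on $[1,2]$ such that
$$\rho_k(1)=0,\qquad0\le\rho_k'\le a_k+a_{k-1},\qquad\rho_k(t_k)\ge\eps_k.$$
It is nonempty, convex, and compact for the product of the uniform topologies. For $(\rho_k)\in\mathcal S$, put
$$P_k^+(t)=[P_k]_{b_k(t)+\rho_k(t)},\qquad P_k^-(t)=[P_k]_{-\rho_k(t)},\qquad v_k=|P_k^+\setminus P_k^-|,$$
and $\tilde\rho_k(t)=\int_1^t(a_kv_{k+1}+a_{k-1}v_{k-1})$. We have $P_k^+(t)\subset B_k'$, and $P_k^-(t)=\emptyset$ for $t\ge t_k$. Hence $v_k\le1$, and $v_{k+1}\ge|B(0,a_{k+1})|$ on $[t_k-4^{-k-1},t_k]$. It follows that $(\tilde\rho_k)\in\mathcal S$. The map $(\rho_k)\mapsto(\tilde\rho_k)$ is continuous, since $\partial P_k$ and the positive level sets of a distance function are null sets. Take a fixed point, by the Schauder-Tychonoff theorem, and set
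$$A_t^+=\{\pm e_1\}\cup\bigcup_kP_k^+(t),\qquad A_t^-=\{\pm e_1\}\cup\bigcup_kP_k^-(t).$$

By Lemma \ref{kernel}, for $t\ge1$ the velocities (\ref{pm}) vanish on $\Sigma$ and equal $\beta_k\pm\rho_k'$ on $B'_k$. By Theorem \ref{basic} (ii), the level-set functions are constant in time on $\Sigma$ and stay negative outside $\{\pm e_1\}\cup\bigcup_kB_k$. By comparison for the Dirichlet problem, each $B_k$ can be treated as if the velocity were zero outside it.

With the sign $+$, the velocity is nonnegative, and $P_k$ evolves into $P_k^+(t)$. With the sign $-$, it is nonpositive in $B_k$ up to time $t_k$, and $P_k$ evolves into $P^-_k(t)$. At time $t_k$ this set is empty, and it remains so. In each $B_k$, the fronts of both pairs lie in $\partial P_k$ or in a positive level set of the distance to $\partial P_k$. So the two pairs give two distinct classical solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (ii)]
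Take $c_0=-g$ and $c_1=|g|_{L^1}$, so that $c[\car_K]=g*\car_{\R^N\setminus K}$.

\smallskip
\emph{1. The initial set.} Start from the cube of center $x_k$ and side $\ell_k=r_k/(32N)$. Cut it into $2^N$ equal \emph{cells}, and shrink each cell about its center by the factor $q=(3/4)^{1/N}$. Repeat this on the resulting cubes, $mk^2$ times in all, where $m$ is a large integer. Let $H_k\subset B'_k$ be the union of the open cubes of the last generation. Their side and total volume are
$$\eps_k=\ell_k(q/2)^{mk^2},\qquad v_k=\ell_k^N(3/4)^{mk^2}.$$
Set $K_0=\Bb(0,10)\setminus\bigcup_kH_k$ and $\tau_k=2^N\eps_k/(a_kv_{k+1})$. Since $4/3<\sqrt2$, for $m$ large we have $\tau_k\to0$ and
\begin{equation}\label{slow}
\frac{a_kv_{k+1}\tau_{k+1}}{\eps_k}\le8^N\,2^{2k+3}\,2^{-m(k-1/2)}\le\frac14\qquad\hbox{for all }k\ge1.
\end{equation}

\emph{2. Two solutions.} Let $H_k(\rho)=H_k\setminus[K_0]_\rho$, and consider for $t\ge0$ the system
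\begin{equation}\label{sys}
\rho_k'=a_k|H_{k+1}(\rho_{k+1})|,\qquad\rho_k(0)=0.
\end{equation}
Call $k$ \emph{slow} if $\rho_k\le\eps_k/4$ at all times, and \emph{fast} if $\rho_k(\tau_k)\ge\eps_k$. If $k+1$ is slow, then $\rho_k'\ge2^{-N}a_kv_{k+1}$, so $k$ is fast. If $k+1$ is fast, then $H_{k+1}(\rho_{k+1})$ is empty after time $\tau_{k+1}$, so $k$ is slow by (\ref{slow}).

Prescribe $\rho_n\equiv0$, solve for $\rho_{n-1},\dots,\rho_1$, and let $n\to\infty$ with a fixed parity. Ascoli's theorem gives two solutions of (\ref{sys}). In one, the even indices are slow and the odd ones are fast; in the other, the roles are exchanged. They differ on $[0,T]$, since $\tau_k\to0$.

Let $W_t$ be the evolution of $\Bb(0,10)$ given by Theorem \ref{main1}. For either solution of (\ref{sys}), set $K_t=W_t\setminus\bigcup_kH_k(\rho_k(t))$. The velocity $c[\car_{K_t}]$ is nonnegative. It equals $c[\car_{W_t}]$ outside $B(0,5)$, and it equals $\rho_k'$ on $B_k'$ by Lemma \ref{kernel}. Hence $K_t=R_t(K_0)$ for this velocity. We thus have two viscosity solutions for any $u_0$ with $\{u_0\ge0\}=K_0$. If $\Gamma_0=\partial K_0$, they are classical by Theorem \ref{main1} (iii).

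\smallskip
\emph{3. The lower gradient bound.} Let $d$ be the signed distance to $\partial K_0$, positive inside. An \emph{exit path} from $x$ is a $1$-Lipschitz map $\xi:[0,l]\to\R^N$ with $\xi(0)=x$ and $d(\xi(l))\ge1/2$. We claim that, for some $\kappa>0$, every $x\in K_0$ has an exit path with $d(\xi(s))\ge2\kappa s$ for all $s$.

If $x\notin\bigcup_kB_k$, move radially to the origin if $|x|\le1$, and to $\partial B(0,5)$ otherwise. For $|x|\le5$ we have $|\xi(s)-x_k|\ge\max\{s,r_k/2\}$ for all $k$, so $d(\xi(s))\ge3s/4$. This bound is clear for $|x|>5$.

If $x$ lies in the initial cube of index $k$, it belongs to some cell but not to the interior of the cube obtained by shrinking that cell. Move away from the center of the cell to its boundary. Follow this boundary to the vertex shared with the parent cube, and repeat in the cell of the parent. Once outside the interior of the initial cube, move away from $x_k$ to $\partial B_k$, and continue as before. The other points of $B_k$ start at this last stage. Each leg inside $B_k$ has length at most $C_N\ell$, where $\ell$ is the side of the cubes of its generation. It stays at distance at least $\ell/C_N$ from the holes, except possibly the first leg, on which $d(\xi(s))\ge s/C_N$. The sides increase geometrically along the path, and the claim follows.

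Now set
$$w(x)=\max_\xi\ \min_{0\le s\le l}\big(d(\xi(s))-\kappa s\big),$$
where $\xi$ ranges over the exit paths from $x$. The maximum is attained, by Ascoli's theorem and because $d\le10$. Adding a segment at the start of a path shows that $w$ is $(1+\kappa)$-Lipschitz continuous. We have $w\le d$, and by the claim $w$ has the same sign as $d$.

If an optimal path has $l=0$, then $w(x)\ge1/2$. Otherwise $w(\xi(s))\ge w(x)+\kappa s$ for $s\le l$, so $|p|\ge\kappa$ for all $p\in D^+w(x)$. Thus $u_0=\max\{w,-1\}$ satisfies (\ref{lgb}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (iii)]
We use a ball which shrinks to a point, as in \cite{bss} and \cite[Example 3.1]{bclm08}. Let $u_0=\phi(1-|x|)$, where $\phi$ is smooth, nondecreasing, equal to the identity near $0$, and locally constant outside $[-1/2,1/2]$. If $r$ is Lipschitz continuous and $r(0)=1$, the solution with velocity $r'(t)$ is
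$$u(x,t)=\phi\Big(\min\big\{r(t)-|x|,\ \min_{[0,t]}r\big\}\Big).$$
This follows from Theorem \ref{basic} (ii) when $r$ is piecewise affine, and from (iv) in general. Hence
\begin{equation}\label{ball}
K_t=\Bb(0,r(t))\ \hbox{ if }r\ge0\hbox{ on }[0,t],\qquad K_t=\emptyset\ \hbox{ otherwise}.
\end{equation}

Choose a smooth $\varrho\ge0$ on $[0,2]$ with $\varrho(0)=1$, whose zeros are exactly $1$ and the points $1+2^{-k}$, $k\ge1$. All its derivatives vanish at $1$. Therefore
$$c_1(t)=\varrho'(t)+|B(0,\varrho(t))|\,\car_{\{t\le1\}}$$
is smooth. Let $c_0=-\zeta(\cdot/R)$, and suppose that a viscosity solution exists. Its velocity is at most $c_1$, so $K_t$ stays in a ball independent of $R$. The velocity is then bounded independently of $R$. For $R$ large, Theorem \ref{basic} (i) shows that (\ref{ball}) holds with $r'=c_1-|K_t|$. Uniqueness for this differential equation gives $r=\varrho$ on $[0,1]$. For $t\ge1$,
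$$r(t)=\varrho(t)-I(t),\qquad I(t):=\int_1^t|K_s|\,ds.$$
If $I(t)>0$ for all $t>1$, then $r(1+2^{-k})<0$ for all $k$. So $K_t=\emptyset$ for $t>1$ and $I\equiv0$, a contradiction. If $I=0$ on some interval $[1,t_1]$ with $t_1>1$, then $r=\varrho$ there and $|K_t|>0$ for a.e.\ $t\in[1,t_1]$, again a contradiction.
\end{proof}

\begin{Remark}
The equation in (ii) is autonomous, but in (i) and (iii) the external force depends on time. We do not know whether two classical solutions can arise from a smooth initial datum when both $c_0$ and $c_1$ are smooth and independent of time. Nor do we know whether the complement of $\mathcal G$ in Theorem \ref{main2} is negligible in a measure-theoretic sense.
\end{Remark}

\appendix
\section{The packing condition: examples and optimality}

\begin{Lemma}\label{examples}
The function $\Pi_{\partial K_0}$ is bounded in each of the following cases.
\begin{enumerate}
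\item[(i)] There is $\rho>0$ such that, for every $x\in\partial K_0$, the set $K_0$ contains the convex hull of $x$ and of a ball of radius $\rho$.
\item[(ii)] $\partial K_0$ is covered by finitely many Lipschitz images of $[0,1]^{N-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{examples}]
Case (i) is Lemma \ref{star}. For (ii), let $f$ be $\Lambda$-Lipschitz continuous with $\Lambda\ge1$. If the balls $B(f(z_i),r_i)$ are disjoint, so are the sets $B(z_i,r_i/\Lambda)\cap[0,1]^{N-1}$. Hence $\sum r_i^{N-1}\le C_N\Lambda^{N-1}$.
\end{proof}

If $u_0$ is semiconvex and satisfies (\ref{lgb}), then $K_0$ has the interior ball property \cite[Appendix A]{bl}, so (i) applies. For $N=2$, case (ii) covers every finite union of rectifiable curves.

Finally, for the following class of sets, (\ref{osgood}) is necessary as well as sufficient.

\begin{Proposition}\label{sharp}
Let $A\subset\R$ be a nonempty compact null set and $K_0=A\times[0,1]^{N-1}$. The viscosity solution of (\ref{nl}) is unique for all $c_0,c_1$ satisfying {\bf (A1)} and {\bf (A2)} if and only if (\ref{osgood}) holds for $F=\partial K_0=K_0$.
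\end{Proposition}

\begin{proof}[Proof of Proposition \ref{sharp}]
Sufficiency is Theorem \ref{main1}. For $x\in K_0$ and $r\le\rho\le1$, we have $|B(x,\rho)\cap[K_0]_r|\ge r\rho^{N-1}/C_N$. Hence $r\,\Pi_{K_0}(r)\le C_N|[K_0]_r|$. If (\ref{osgood}) fails, then $J=\int_0^1dr/|[K_0]_r|$ is finite. Define $r(t)\in[0,1]$ by
$$\int_0^{r(t)}\frac{d\rho}{|[K_0]_\rho|}=\frac{Jt}T.$$
Take $c_1=0$ and a nonnegative $c_0\in C_c^\infty(\R^N)$ equal to $J/T$ on a large ball. Then $K_t=K_0$ and $K_t=[K_0]_{r(t)}$ both give viscosity solutions. Their velocities on $[K_0]_2$ are $0$ and $r'(t)$ respectively.
\end{proof}

\end{document}
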